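\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Deg}{Deg}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Ollivier curvature and two-sided entropy contraction]{The Ollivier Ricci curvature and two-sided entropy contraction of a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant, how much contraction of information follows from positive Ollivier Ricci curvature. Let $(X_n)$ be a stationary reversible Markov chain on a Polish space whose curvature is at least $\kappa$ for some metric. We prove that any observation $U$ of the chain up to time $0$ and any observation $U'$ of the chain from time $n$ on satisfy
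\[
I(U;U')\le 3\sqrt3\,(1-\kappa)^n\sqrt{I(U;X_0)\,I(U';X_n)},
\]
where $I$ is the mutual information. The Peres--Tetali conjecture predicted such a decay with the minimum in place of the geometric mean, and is known to be false. Our inequality needs no sectional curvature and no bound on degrees, transition probabilities or distances. Combined with the trivial bound by the minimum, it is sharp up to the factor $3\sqrt3$ for all values of the parameters. It gives exponential decay of the entropy averaged over the starting point, which is an answer to Ollivier's Problem M under the curvature bound alone. The result applies to the constant curvature metrics produced by the Ollivier Ricci flow. We also give applications to convolutions on compact groups, hidden Markov chains and monotone spin systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ollivier Ricci curvature of a Markov chain \cite{O09} is the rate at which the chain contracts the Wasserstein distance. It depends on a metric, and this metric can be chosen freely. Li and M\"unch \cite{LM24} showed that on a finite weighted graph the choice can be left to the Ricci flow. Viewing the discrete-time flow with surgery as a nonlinear Markov chain, they proved that it converges to a metric of constant curvature. The limit is not explicit and may be far from the combinatorial distance. So one wants to know what the curvature constant says about the chain when nothing else is known about the metric.

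For the variance the answer is classical: a reversible chain of curvature at least $\kappa$ has spectral gap at least $\kappa$ \cite{O09}. For the entropy, Ollivier asked whether positive curvature forces some form of exponential decay \cite[Problem M]{O10}. Peres and Tetali conjectured a modified log-Sobolev inequality with constant of order $\kappa$, see \cite[Conjecture 3.1]{ELL17}. M\"unch \cite{M23} disproved this with a chain on three states. Positive results have been obtained under additional assumptions, such as nonnegative sectional curvature \cite{M23,CMS24}, the combinatorial distance with a lower bound on the transition probabilities \cite{M23}, or the structure of a spin system \cite{BCC22}. In this paper we find the entropy inequality which holds with no such assumption.

All metric spaces below are complete and separable, and logarithms are natural. We write $H$ for the Shannon entropy, $D(\cdot\|\cdot)$ for the relative entropy and $I(\cdot\,;\cdot)$ for the mutual information. The notation $U-X-X'-U'$ means that these random variables form a Markov chain in this order. For example, $U$ and $U'$ may be functions of $X$ and $X'$, or independently randomized functions.

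\begin{defn}
For a Markov kernel $K$ from $(\cX,d)$ to $(\cX',d')$, let $\Lip(K)$ be the smallest $\lambda\in[0,\infty]$ such that $\Lip(Kf)\le\lambda\Lip(f)$ for all bounded Lipschitz functions $f$ on $\cX'$. The Ollivier Ricci curvature of a kernel $P$ from $(\cX,d)$ to itself is $1-\Lip(P)$.
\end{defn}

By Kantorovich duality, $\Lip(K)\le\lambda$ says that $W(K(x,\cdot),K(y,\cdot))\le\lambda d(x,y)$ for all $x,y$, where $W$ is the $L^1$ Wasserstein distance. So this is Ollivier's notion. It is also the linear case of the curvature defined in \cite[Section 5]{LM24}.

Let $P$ be a Markov kernel on $(\cX,d)$ with an invariant probability measure $\pi$, and let $(X_n)_{n\in\mathbb Z}$ be the stationary chain. Let $P^*$ be a time reversal of $P$, that is, a kernel with $\pi(dx)P(x,dy)=\pi(dy)P^*(y,dx)$. For $0<\kappa\le1$ we consider the following conditions.
\begin{itemize}
\item Symmetry
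\begin{itemize}
\item[(1)] Reversibility: $P^*=P$.
\end{itemize}
\item Curvature
\begin{itemize}
\item[(2)] Positive Ricci curvature: $\Lip(P)\le1-\kappa$.
\item[(3)] Positive two-sided Ricci curvature: $\Lip(P)$ and $\Lip(P^*)$ are finite and $\Lip(P)\Lip(P^*)\le(1-\kappa)^2$.
\item[(4)] Nonnegative sectional curvature: for all $x,y$, the measures $P^*(x,\cdot)$ and $P^*(y,\cdot)$ have a coupling supported on pairs at distance at most $d(x,y)$.
\end{itemize}
\item Entropy
\begin{itemize}
\item[(5)] One-sided contraction: $D(\mu P\|\pi)\le(1-\kappa)D(\mu\|\pi)$ for all probability measures $\mu$.
\end{itemize}
\end{itemize}

\begin{rem}\label{rem:conditions}
(a) Conditions (1) and (2) imply (3). If (2) holds and $P^*$ has nonnegative Ricci curvature, which is weaker than (4), then (3) holds with $\kappa/2$.

(b) On a finite space, (5) is equivalent to $I(U;X_1)\le(1-\kappa)I(U;X_0)$ for all $U-X_0-X_1$, see \cite{AGKN13}. For a reversible chain it is therefore equivalent to
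\begin{equation}\label{eq:min}
I(U;U')\le(1-\kappa)^n\min\{I(U;X_0),I(U';X_n)\}
\end{equation}
for all $n\ge1$ and all $U-X_0-X_n-U'$. The Peres--Tetali conjecture is the continuous-time version of \eqref{eq:min}, with $\kappa$ replaced by a universal multiple of it.

(c) The closest earlier result is due to Caputo, M\"unch and Salez \cite[Theorem 1]{CMS24}: for an irreducible chain on a finite space, (2) and (4) imply (5). See also \cite{CS24}. Condition (4) enters their proof as Lipschitz decay for the nonlinear Markov chain $\log P^*\exp$.
\end{rem}

Our main result says that \eqref{eq:min} becomes true, up to a constant factor, once the minimum is replaced by the geometric mean. It holds for any pair of random variables.

\begin{thm}\label{thm:main}
Let $X$ and $X'$ be random elements of metric spaces $\cX$ and $\cX'$. Suppose that the conditional law of $X'$ given $X$ and that of $X$ given $X'$ are given by kernels $K$ and $K^*$ with finite Lipschitz constants. If $U-X-X'-U'$, and $I(U;X)$ and $I(U';X')$ are finite, then
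\[
I(U;U')^2\le27\,\Lip(K)\Lip(K^*)\,I(U;X)\,I(U';X').
\]
\end{thm}

Next we state the result for Markov chains. The entropy at time $n$, averaged over the starting point, is
\[
\cH_n\coloneqq\int D\bigl(P^n(x,\cdot)\,\|\,\pi\bigr)\,\pi(dx)=I(X_0;X_n).
\]

\begin{thm}\label{thm:chain}
Suppose that $P$ has positive two-sided Ricci curvature \textup{(3)}. In particular, $P$ may be any reversible chain with curvature at least $\kappa$. Then for all $n\ge1$ and all $U-X_0-X_n-U'$ with $I(U;X_0),I(U';X_n)<\infty$,
\begin{equation}\label{eq:twosided}
I(U;U')\le3\sqrt3\,(1-\kappa)^n\sqrt{I(U;X_0)\,I(U';X_n)}.
\end{equation}
Moreover, if $\cH_k$ and $\cH_l$ are finite for some $k,l\ge0$, then for all $n\ge1$,
\begin{equation}\label{eq:decay}
\cH_{k+n+l}\le3\sqrt3\,(1-\kappa)^n\sqrt{\cH_k\cH_l}.
\end{equation}
\end{thm}

Thus the averaged entropy decays at rate $\kappa$ as soon as it is finite. This answers Problem M for reversible chains and arbitrary metrics. The third theorem shows that the form of \eqref{eq:twosided} cannot be improved.

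\begin{thm}\label{thm:sharp}
For $0<\lambda<1$ and $A,A'>0$, let $\Theta(\lambda,A,A')$ be the supremum of $I(U;U')$ over all reversible chains with curvature at least $1-\lambda$ and all $U-X_0-X_1-U'$ with $I(U;X_0)\le A$ and $I(U';X_1)\le A'$. Then
\[
\min\bigl\{A,A',\lambda\sqrt{AA'}\bigr\}\le\Theta(\lambda,A,A')\le\min\bigl\{A,A',3\sqrt3\,\lambda\sqrt{AA'}\bigr\}.
\]
The lower bound is approached by finite weighted graphs with path metrics.
\end{thm}

\begin{rem}
(a) The metric enters \eqref{eq:twosided} and \eqref{eq:decay} only through $\kappa$. Theorem \ref{thm:main} gives the same inequalities, with $e^{-\kappa t}$ in place of $(1-\kappa)^n$, for a reversible semigroup with $\Lip(P_t)\le e^{-\kappa t}$.

(b) By Pinsker's inequality and \eqref{eq:decay}, the mean total variation distance from $\pi$ is at most $\epsilon$ after $2k+n$ steps whenever $n\ge1$ and $\kappa n\ge\log(3\cH_k/\epsilon^2)$. The path coupling bound \cite{BD97} depends instead on the ratio of the largest and smallest distances.

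(c) For the discrete metrics $1_{x\ne y}$, Theorem \ref{thm:main} holds with $1$ in place of $27$. This follows from the classical fact that a kernel contracts relative entropy at least as much as total variation \cite{CIR93}. For general metrics we do not know the best constant, which lies between $1$ and $27$.

(d) For a fixed pair $(X,X')$, maximizing $I(U;U')$ given $I(U;X)$ and $I(U';X')$ is the double-sided information bottleneck problem \cite{DOS22}. The decay of mutual information along Langevin dynamics is studied in \cite{LMW24} through one-sided inequalities.
\end{rem}

We turn to the applications. The first concerns the Ricci flow, whose definition is recalled in Section \ref{sec:graphs}.

\begin{thm}\label{thm:flow}
Let $G$ be a finite connected weighted graph with at least one edge and $\Deg\le1$. Let $d_\infty$ be a path metric whose curvature equals $\kappa_\infty$ on every edge, for example the limit of the Ricci flow with surgery on a component of the final graph. Then $\kappa_\infty$ is the largest lower curvature bound of any path metric on $G$. If $\kappa_\infty>0$, then the random walk on $G$ satisfies \eqref{eq:twosided} and \eqref{eq:decay} with $\kappa=\kappa_\infty$.
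\end{thm}

On a group no averaging is needed, and we get an inequality for every initial distribution. The metric need not be invariant.

\begin{thm}\label{thm:group}
Let $\Gamma$ be a compact group with a compatible metric and Haar probability measure $\pi$. Let $p$ be a symmetric probability measure on $\Gamma$. If the random walk $P(x,\cdot)=\delta_x*p$ has curvature at least $\kappa>0$, then for all $n\ge1$ and all probability measures $\mu,\nu$ of finite relative entropy,
\[
D(\mu*p^{*n}*\nu\,\|\,\pi)\le3\sqrt3\,(1-\kappa)^n\sqrt{D(\mu\|\pi)\,D(\nu\|\pi)}.
\]
\end{thm}

Our third application is to hidden Markov chains. For a measurable function $f$ from $\cX$ to a finite set, let
\[
H_k(f)\coloneqq H\bigl(f(X_1),\dots,f(X_k)\bigr),\qquad h(f)\coloneqq\lim_{k\to\infty}\frac{H_k(f)}{k}.
\]
The entropy rate $h(f)$ is usually approximated through block entropies, and the classical error estimate \cite{B62} requires positive transition probabilities. We bound the relative error uniformly in the state space and in $f$.

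\begin{thm}\label{thm:hidden}
If $P$ satisfies \textup{(3)}, then for every such $f$, every $k\ge1$ and every $s\ge2$,
\[
\frac{1-5e^{-s}}{k+(s+1)/\kappa}\,H_k(f)\le h(f)\le\frac{H_k(f)}{k}.
\]
\end{thm}

Finally we consider monotone systems, where no metric appears in the statement. A kernel between partially ordered sets is \emph{monotone} if it maps increasing functions to increasing functions. A partially ordered set is \emph{connected} if the graph joining comparable elements is connected. The maximal correlation $\rho(X,X')$ is the supremum of $\EE[g(X)g'(X')]$ over functions $g,g'$ of mean zero and variance at most one.

\begin{thm}\label{thm:monotone}
Let $X$ and $X'$ have fully supported laws on finite connected partially ordered sets, and suppose that both conditional kernels are monotone. Then for all $U-X-X'-U'$,
\[
I(U;U')\le3\sqrt3\,\rho(X,X')\sqrt{I(U;X)\,I(U';X')}.
\]
\end{thm}

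In particular, the Glauber dynamics of every ferromagnetic Ising model satisfies \eqref{eq:twosided} with $\kappa$ equal to its spectral gap.

\section{Two-sided contraction of information}

We use the chain rule and the data processing inequality for mutual information. We also use that $I(U;U')$ is the supremum of $I(g(U);g'(U'))$ over measurable functions $g,g'$ with finitely many values. See \cite{PW25} for these facts.

\subsection{Proofs of the main theorems.}

We begin with the idea of the proof of Theorem \ref{thm:main}. We look at $X$ through noisy observations whose law depends on $X$ in a Lipschitz way. Given a price $\theta$, we choose an observation which nearly maximizes its information about $U$ minus $\theta$ times its Lipschitz constant. After that, a further observation with Lipschitz constant $L$ adds at most about $\theta L$ information on $U$. Lowering the price geometrically reveals $X$ from coarse to fine scales, and the total price paid is controlled by $I(U;X)$. We do the same for $X'$ and $U'$.

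Then we reveal the two sequences alternately. Seen from $X$, an observation of $X'$ is an observation whose Lipschitz constant has been multiplied by at most $\Lip(K)$, so it says little about $U$. The same holds with the sides exchanged. In the limit $U$ and $U'$ are conditionally independent, so these small amounts add up to a bound for $I(U;U')$.

The greedy choice is an entropy increment argument, of the kind used for the regularity lemma in \cite{T06}. Here the Lipschitz constant serves as the measure of complexity.

\begin{defn}
A \emph{channel} on $(\cX,d)$ is a finite family $\varphi=(\varphi_a)_{a\in\mathcal A}$ of nonnegative Lipschitz functions with $\sum_a\varphi_a=1$. Regarding $\varphi(x)$ as a probability measure on $\mathcal A$, we set
\[
L(\varphi)\coloneqq\sup_{x\ne y}\frac{\|\varphi(x)-\varphi(y)\|_{TV}}{d(x,y)}=\max_{S\subseteq\mathcal A}\Lip\Bigl(\sum_{a\in S}\varphi_a\Bigr).
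\]
A \emph{Lipschitz observation} of $X$ is a sample $Y$ from $\varphi(X)$, for some channel $\varphi$, drawn with fresh randomness independent of everything else. We write $L(Y)\coloneqq L(\varphi)$.
\end{defn}

A pair $(Y,T)$ of Lipschitz observations of $X$ is a Lipschitz observation through the product channel. Since the total variation distance is subadditive for product measures,
\begin{equation}\label{eq:subadd}
L(Y,T)\le L(Y)+L(T).
\end{equation}
The first lemma treats the finest and the coarsest scales.

\begin{lem}\label{lem:ends}
Let $U$ be a random variable with finitely many values, jointly distributed with $X$. As $Y$ ranges over the Lipschitz observations of $X$,
\begin{itemize}
\item[(a)] $\sup_YI(U;Y)=I(U;X)$,
\item[(b)] $\sup\{I(U;Y):L(Y)\le\delta\}\to0$ as $\delta\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By data processing, $I(U;Y)\le I(U;X)$. For the converse, let $g:\cX\to\{1,\dots,r\}$ be measurable and let $\delta>0$. Choose compact sets $C_a\subseteq g^{-1}(a)$ with $\PP(X\notin\bigcup_aC_a)<\delta$, and choose $\eta>0$ such that they have mutual distances at least $2\eta$. Put $\varphi_a\coloneqq(1-d(\cdot,C_a)/\eta)_+$ for $1\le a\le r$, with $\varphi_a=0$ if $C_a$ is empty, and put $\varphi_0\coloneqq1-\sum_{a\ge1}\varphi_a$. This is a channel, and its output satisfies $\PP(Y\ne g(X))<\delta$. On fixed finite alphabets the mutual information is a continuous function of the joint law. Letting $\delta\to0$, we get $\sup_YI(U;Y)\ge I(U;g(X))$. Now take the supremum over $g$.

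(b) Let $Y$ have channel $\varphi$ with $L(\varphi)\le\delta$. Write $q(u,a)$ for the law of $(U,Y)$, and $q_U,q_Y$ for its marginals. We may assume $c\coloneqq\min_uq_U(u)>0$. Fix $x_0\in\cX$. Since $q(u,a)=\EE[1_{U=u}\varphi_a(X)]$,
\[
\sum_{u,a}|q(u,a)-q_U(u)\varphi_a(x_0)|\le2\,\EE\min\{1,\delta d(X,x_0)\}\eqqcolon\omega(\delta).
\]
This also gives $\sum_a|q_Y(a)-\varphi_a(x_0)|\le\omega(\delta)$, and hence
\[
\sum_{u,a}|q(u,a)-q_U(u)q_Y(a)|\le2\omega(\delta).
\]
Using $\log t\le t-1$ and $q(u,a)\le q_Y(a)$, we obtain
\[
I(U;Y)\le\sum_{q(u,a)>0}\frac{q(u,a)}{q_U(u)q_Y(a)}\bigl(q(u,a)-q_U(u)q_Y(a)\bigr)\le\frac{2\omega(\delta)}{c}.
\]
By dominated convergence, $\omega(\delta)\to0$ as $\delta\to0$.
\end{proof}

The second lemma splits the information about $U$ into scales.

\begin{lem}\label{lem:scales}
Let $U$ be as in Lemma \ref{lem:ends}, let $\theta,\epsilon>0$, and put $\theta_k\coloneqq3^{-k}\theta$. There are Lipschitz observations $Y_1,Y_2,\dots$ of $X$ such that the tuples $Y^k\coloneqq(Y_1,\dots,Y_k)$ satisfy
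\begin{itemize}
\item[(a)] $I(U;T\mid Y^k)\le\theta_kL(T)+2^{-k}\epsilon$ for every $k\ge1$ and every further Lipschitz observation $T$ of $X$,
\item[(b)] $\sum_{k\ge1}\theta_kL(Y^k)\le\frac32I(U;X)$,
\item[(c)] $I(U;X\mid Y^k)\to0$ as $k\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y^0$ be constant, and suppose that $Y^{k-1}$ has been chosen. For a further Lipschitz observation $Y$ of $X$, define
\[
F_k(Y)\coloneqq I(U;Y\mid Y^{k-1})-\theta_kL(Y).
\]
This depends only on the channel of $Y$. It is at most $H(U)$, and it vanishes for a constant $Y$. So we can choose $Y_k$ with
\[
F_k(Y_k)\ge0\qquad\text{and}\qquad F_k(Y_k)\ge\sup F_k-2^{-k}\epsilon.
\]

(a) By the chain rule and \eqref{eq:subadd},
\[
F_k(Y_k)+2^{-k}\epsilon\ge F_k\bigl((Y_k,T)\bigr)\ge F_k(Y_k)+I(U;T\mid Y^k)-\theta_kL(T).
\]

(b) Put $a_k\coloneqq I(U;Y_k\mid Y^{k-1})$. Then $\theta_kL(Y_k)\le a_k$ since $F_k(Y_k)\ge0$, and $a_1+\dots+a_k=I(U;Y^k)\le I(U;X)$. By \eqref{eq:subadd},
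\[
\sum_{k\ge1}\theta_kL(Y^k)\le\sum_{k\ge1}\sum_{i\le k}\frac{\theta_k}{\theta_i}\,a_i=\sum_{i\ge1}a_i\sum_{k\ge i}3^{i-k}\le\frac32I(U;X).
\]

(c) For a Lipschitz observation $T$ with a fixed channel, (a) gives
\[
I(U;T)\le I(U;Y^k)+I(U;T\mid Y^k)\le I(U;Y^k)+\theta_kL(T)+2^{-k}\epsilon.
\]
Hence $\lim_kI(U;Y^k)\ge I(U;T)$, and Lemma \ref{lem:ends}(a) yields $I(U;Y^k)\to I(U;X)$. Since $U-X-Y^k$, we have $I(U;X\mid Y^k)=I(U;X)-I(U;Y^k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $U$ and $U'$ by functions of them preserves the Markov property and does not increase the right-hand side. So we may assume that both take finitely many values. Write
\[
A\coloneqq I(U;X),\quad A'\coloneqq I(U';X'),\quad\lambda\coloneqq\Lip(K),\quad\lambda^*\coloneqq\Lip(K^*).
\]
Fix $s,\theta,\epsilon>0$ and put $\theta_k\coloneqq3^{-k}\theta$. Let $Y_1,Y_2,\dots$ be given by Lemma \ref{lem:scales} for $(U,X)$ with parameters $\theta,\epsilon$. Let $Z_1,Z_2,\dots$ be given by the same lemma for $(U',X')$ with parameters $s\theta,\epsilon$. All these observations use independent randomness. Thus for all $k,l$,
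\begin{equation}\label{eq:markov}
(U,Y^k)-X-X'-(U',Z^l).
\end{equation}

\textbf{Step 1.} We bound what the observations of one side reveal about the other side. Let $\psi$ be the channel of $Z^k$. Then $K\psi\coloneqq(K\psi_a)_a$ is a channel on $\cX$, and
\[
L(K\psi)=\max_S\Lip\Bigl(K\sum_{a\in S}\psi_a\Bigr)\le\lambda L(Z^k).
\]
By \eqref{eq:markov}, the conditional law of $Z^k$ given $(U,X,Y^k)$ is $K\psi(X)$. So $(U,Y^k,Z^k)$ has the same law as $(U,Y^k,T)$, where $T$ is a further observation of $X$ through $K\psi$. By Lemma \ref{lem:scales}(a),
\[
I(U;Z^k\mid Y^k)\le\lambda\theta_kL(Z^k)+2^{-k}\epsilon.
\]
Lemma \ref{lem:scales}(b) for $(U',X')$ reads $\sum_ks\theta_kL(Z^k)\le\frac32A'$. Therefore
\begin{equation}\label{eq:sum1}
\sum_{k\ge1}I(U;Z^k\mid Y^k)\le\frac{3\lambda A'}{2s}+\epsilon.
\end{equation}
Exchanging the two sides and using $K^*$, we get for $k\ge2$
\[
I(U';Y^k\mid Z^{k-1})\le\lambda^*s\theta_{k-1}L(Y^k)+2^{1-k}\epsilon.
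\]
Since $\theta_{k-1}=3\theta_k$, Lemma \ref{lem:scales}(b) for $(U,X)$ gives
\begin{equation}\label{eq:sum2}
\sum_{k\ge2}I(U';Y^k\mid Z^{k-1})\le\frac{9s\lambda^*A}{2}+\epsilon.
\end{equation}

\textbf{Step 2.} We reveal $Y_1,Z_1,Y_2,Z_2,\dots$ in this order. Put
\[
J_k\coloneqq I(U;U'\mid Y^k,Z^k),
\]
so that $J_0=I(U;U')$. For any random variables $C$ and $R$ with finitely many values, the chain rule gives
\[
I(U;U'\mid C)\le I(U,R;U'\mid C)=I(U';R\mid C)+I(U;U'\mid C,R),
\]
and the same holds with $U$ and $U'$ exchanged. We apply the first form with $R=Y_k$ and then the second with $R=Z_k$. This yields
\begin{align*}
J_{k-1}-J_k&\le I(U';Y_k\mid Y^{k-1},Z^{k-1})+I(U;Z_k\mid Y^k,Z^{k-1})\\
&\le I(U';Y^k\mid Z^{k-1})+I(U;Z^k\mid Y^k),
\end{align*}
where the last line is again the chain rule. By \eqref{eq:markov}, the variables $U$ and $(U',Z^k)$ are independent given $(X,Y^k)$. Hence, by Lemma \ref{lem:scales}(c),
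\[
J_k\le I(U;U',Z^k\mid Y^k)\le I(U;X\mid Y^k)\to0.
\]
Summing over $k\ge1$ and using \eqref{eq:sum1} and \eqref{eq:sum2}, we obtain
\begin{equation}\label{eq:total}
I(U;U')\le I(U';Y_1)+\frac{9s\lambda^*A}{2}+\frac{3\lambda A'}{2s}+2\epsilon.
\end{equation}

\textbf{Step 3.} We remove the error terms. By Lemma \ref{lem:scales}(b), $L(Y_1)\le9A/(2\theta)$. So Lemma \ref{lem:ends}(b), applied to the pair $(U',X)$, shows that $I(U';Y_1)\to0$ as $\theta\to\infty$. Letting $\theta\to\infty$ and $\epsilon\to0$ in \eqref{eq:total}, and then optimizing over $s$, we conclude that
\[
I(U;U')\le\inf_{s>0}\Bigl(\frac{9s\lambda^*A}{2}+\frac{3\lambda A'}{2s}\Bigr)=\sqrt{27\lambda\lambda^*AA'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The conditional kernels of the pair $(X_0,X_n)$ are $P^n$ and $(P^*)^n$. The Lipschitz constant of kernels is submultiplicative, so
\[
\Lip(P^n)\Lip\bigl((P^*)^n\bigr)\le(1-\kappa)^{2n}.
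\]
Now \eqref{eq:twosided} follows from Theorem \ref{thm:main}. For \eqref{eq:decay}, take $U=X_{-k}$ and $U'=X_{n+l}$. By stationarity, $I(U;X_0)=\cH_k$, $I(U';X_n)=\cH_l$ and $I(U;U')=\cH_{k+n+l}$.
\end{proof}

\subsection{An example of sharpness.}\label{subsec:example}

Like the counterexample in \cite{M23}, our example is built on three states of unequal masses. We attach a label to two of them, and the label carries the information.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound follows from Theorem \ref{thm:chain} and data processing. For the lower bound, fix $0<b<\min\{A,A',\lambda\sqrt{AA'}\}$. Choose $a\in(b,A)$ and $a'\in(b,A')$ with $\beta\coloneqq b/\sqrt{aa'}<\lambda$. Let $N$ be large and put $t\coloneqq1/\log N$.

Consider $N$ triangles $ox_iy_i$ with a common vertex $o$. Define a probability measure and symmetric edge weights by
\[
\pi(x_i)=\frac{at}{N},\qquad\pi(y_i)=\frac{a't}{N},\qquad\pi(o)=1-(a+a')t,
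\]
\[
w(x_i,y_i)=\frac{bt}{N},\qquad w(o,x_i)=\frac{(a-b)t}{N},\qquad w(o,y_i)=\frac{(a'-b)t}{N}.
\]
Let $P(u,v)\coloneqq w(u,v)/\pi(u)$ for $u\ne v$, with the remaining mass at $u$. This is a reversible chain, and it can stay put only at $o$. Put
\[
\ell(o)=0,\qquad\ell(x_i)=\frac1{\sqrt a},\qquad\ell(y_i)=\frac1{\sqrt{a'}},
\]
and $d(u,v)\coloneqq\ell(u)+\ell(v)$ for $u\ne v$. This is a path metric.

We first check the curvature. We have $P\ell(x_i)=\frac ba\ell(y_i)=\beta\ell(x_i)$ and likewise $P\ell(y_i)=\beta\ell(y_i)$, while $P\ell(o)=O(t)$. If $\Lip(f)\le1$ and $f(o)=0$, then $|f|\le\ell$, and so for $u\ne v$,
\[
|Pf(u)-Pf(v)|\le P\ell(u)+P\ell(v)\le\beta d(u,v)+P\ell(o).
\]
The positive distances are bounded below independently of $N$. Hence $\Lip(P)\le\lambda$ for large $N$.

Let $U=i$ if $X_0=x_i$, and $U=0$ if $X_0$ is none of the $x_i$. Let $U'=i$ if $X_1=y_i$, and $U'=0$ if $X_1$ is none of the $y_i$. The events $\{U\ne0\}$ and $\{U'\ne0\}$ have probabilities $at$ and $a't$, so their indicators have entropy $o(1)$ as $N\to\infty$. Their intersection has probability $bt$, and on it $U=U'$. Given the two indicators, the pair $(U,U')$ is constant if both vanish, and is uniform on $N$ values otherwise. Since $t\log N=1$, we get
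\[
H(U)\to a,\qquad H(U')\to a',\qquad H(U,U')\to a+a'-b.
\]
Thus $I(U;X_0)=H(U)\le A$ and $I(U';X_1)=H(U')\le A'$ for large $N$, and $I(U;U')\to b$.
\end{proof}

\begin{rem}
(a) For $A'=A/\lambda^2$ we have $\Theta=A$. So curvature alone gives no one-sided contraction at all, however small $\lambda$ is. In the example, $D(P(x_i,\cdot)\|\pi)/D(\delta_{x_i}\|\pi)\to b/a$, which can then be arbitrarily close to $1$. So the average over the starting point in \eqref{eq:decay} cannot be dropped.

(b) The assumption on $P^*$ is needed. On $\{0,1\}^N$, let $P$ send $x$ to $(\xi,x_1,\dots,x_{N-1})$, where $\xi$ is a fair bit. For every $\lambda>0$, the metric $\sum_i\lambda^i|x_i-y_i|$ gives $\Lip(P)\le\lambda$. However, $I(X_0;X_1)=(1-1/N)H(X_0)$.

(c) The spectral gap cannot replace the curvature in \eqref{eq:twosided}. For the simple random walk on any $r$-regular graph with $N$ vertices, $I(X_0;X_n)\ge\log N-n\log r$, while $H(X_0)=\log N$.
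\end{rem}

\section{Basic facts of graphs}\label{sec:graphs}

We collect the notation needed for the Ricci flow, following \cite{LM24}.

\subsection{Weighted graphs.}

A finite weighted graph $G=(V,E,w,m)$ has positive vertex weights $m$ and symmetric edge weights $w$, with $w(x,y)>0$ exactly if $x\sim y$. We assume that $\Deg(x)\coloneqq\sum_yw(x,y)/m(x)\le1$ for all $x$. The random walk on $G$ is
\[
P(x,y)\coloneqq\frac{w(x,y)}{m(x)}\quad\text{for }y\ne x,\qquad P(x,x)\coloneqq1-\Deg(x).
\]
It is reversible with respect to $\pi=m/m(V)$. A path metric on a connected graph is the shortest path distance for some positive edge lengths.

\subsection{Discrete Ricci curvature and Ricci flow.}

For a path metric $d$ with Wasserstein distance $W_d$, the curvature of an edge is
\[
\kappa_d(x,y)\coloneqq1-\frac{W_d(P(x,\cdot),P(y,\cdot))}{d(x,y)}.
\]
Lipschitz constants for a path metric are attained on edges. So Kantorovich duality gives
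\begin{equation}\label{eq:edges}
1-\Lip(P)=\min_{x\sim y}\kappa_d(x,y).
\end{equation}

Fix $0<\alpha<1$, an initial path metric $d_0$, and a threshold $C$ larger than all ratios of $d_0$-lengths of adjacent edges. One step of the Ricci flow with surgery sets $d_{n+1}\coloneqq(1-\alpha\kappa_{d_n})d_n$ on the edges. It then deletes, longest first, the edges which are more than $C$ times as long as an adjacent edge, and extends $d_{n+1}$ by shortest paths. By \cite[Theorem 4]{LM24}, on each component of the final graph the metric $d_n$, divided by its largest edge length, converges to a metric of constant curvature.

\section{Applications}

\subsection{The limit of the Ollivier Ricci flow.}

The optimality of $\kappa_\infty$ is the usual comparison argument of Perron--Frobenius theory. It shows that, among path metrics on the final graph, the flow finds the best rate which Theorem \ref{thm:chain} can give.

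\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $d$ be a path metric on $G$. Let $c$ be the maximum of $d_\infty/d$ over the edges, attained at $x\sim y$. Summing along a $d$-geodesic shows that $d_\infty\le cd$ on all pairs of vertices. Hence
\begin{align*}
(1-\kappa_\infty)d_\infty(x,y)&=W_{d_\infty}(P(x,\cdot),P(y,\cdot))\\
&\le c\,W_d(P(x,\cdot),P(y,\cdot))=(1-\kappa_d(x,y))\,d_\infty(x,y),
\end{align*}
and so $\kappa_d(x,y)\le\kappa_\infty$. By \eqref{eq:edges}, $\Lip(P)=1-\kappa_\infty$ for the metric $d_\infty$. Since $P$ is reversible, Theorem \ref{thm:chain} applies when $\kappa_\infty>0$.
\end{proof}

\subsection{The entropy of convolutions.}

On a group, the relative entropy of any measure is a mutual information, because we can translate the measure by a uniform element.

\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $U,\zeta,\xi,\zeta'$ be independent with laws $\pi,\mu,p^{*n},\nu$, and put
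\[
X\coloneqq U\zeta,\qquad X'\coloneqq X\xi,\qquad U'\coloneqq X'\zeta'.
\]
Then $U-X-X'-U'$, all four variables have law $\pi$, and $(X,X')$ has the law of $(X_0,X_n)$. The walk is reversible since $p$ is symmetric. By the invariance of $\pi$,
\[
I(U;X)=\int D(\delta_u*\mu\,\|\,\pi)\,\pi(du)=D(\mu\|\pi).
\]
In the same way, $I(X';U')=D(\nu\|\pi)$ and $I(U;U')=D(\mu*p^{*n}*\nu\,\|\,\pi)$. Now apply \eqref{eq:twosided}.
\end{proof}

\begin{rem}
Let $\Gamma$ be finite. Taking a point mass for $\nu$, we get for every initial distribution $\mu$
\[
D(\mu P^n\|\pi)\le3\sqrt3\,(1-\kappa)^n\sqrt{D(\mu\|\pi)\log|\Gamma|}.
\]
Now let $S$ be the support of $p$, and let $\mu,\nu$ be uniform on nonempty sets $A,B\subseteq\Gamma$. Then $\mu*p^{*n}*\nu$ is supported on $AS^nB$, and we get an inequality of Brunn--Minkowski type,
\[
\log\frac{|\Gamma|}{|AS^nB|}\le3\sqrt3\,(1-\kappa)^n\sqrt{\log\frac{|\Gamma|}{|A|}\,\log\frac{|\Gamma|}{|B|}}.
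\]
\end{rem}

\subsection{The entropy rate of hidden Markov chains.}

By \eqref{eq:twosided}, two blocks of the hidden chain which are separated by a gap have almost twice the entropy of one block. We iterate this with slowly growing gaps.

\begin{proof}[Proof of Theorem \ref{thm:hidden}]
Write $H_k=H_k(f)$. The upper bound follows from the subadditivity of $H_k$. For integers $j\ge1$ and $g\ge0$, let
\[
U\coloneqq\bigl(f(X_1),\dots,f(X_j)\bigr),\qquad U'\coloneqq\bigl(f(X_{j+g+1}),\dots,f(X_{2j+g})\bigr).
\]
Then $U-X_j-X_{j+g+1}-U'$ and $H(U)=H(U')=H_j$. By \eqref{eq:twosided} and $3\sqrt3<6$, we have $I(U;U')\le6e^{-\kappa(g+1)}H_j$. Hence
\begin{equation}\label{eq:doubling}
H_{2j+g}\ge H(U,U')=2H_j-I(U;U')\ge2\bigl(1-3e^{-\kappa(g+1)}\bigr)H_j.
\end{equation}
Put $g_i\coloneqq\lfloor(i+s)/\kappa\rfloor$, $k_0\coloneqq k$ and $k_{i+1}\coloneqq2k_i+g_i$. Since $\kappa(g_i+1)\ge i+s$ and $s\ge2$, iterating \eqref{eq:doubling} gives
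\[
\frac{H_{k_i}}{2^i}\ge H_k\prod_{l\ge0}\bigl(1-3e^{-l-s}\bigr)\ge\Bigl(1-\frac{3e^{-s}}{1-e^{-1}}\Bigr)H_k\ge(1-5e^{-s})H_k.
\]
On the other hand,
\[
\frac{k_i}{2^i}\le k+\frac1\kappa\sum_{l\ge0}\frac{l+s}{2^{l+1}}=k+\frac{s+1}{\kappa}.
\]
We divide the first estimate by the second and let $i\to\infty$.
\end{proof}

\subsection{The maximal correlation of monotone systems.}

Salez \cite{S24} proved that the absolute spectral gap of a monotone chain is the supremum of its curvature over all metrics. We use the analogue of this fact for a pair of kernels, and include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Let $K$ and $K^*$ be the conditional kernels and let $r>\rho(X,X')$. Consider the Hilbert space of pairs $(g,g')$ of functions with $\EE g(X)=\EE g'(X')=0$, with squared norm $\EE g(X)^2+\EE g'(X')^2$. On it, the operator
\[
T(g,g')\coloneqq(Kg',K^*g)
\]
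has norm $\rho(X,X')$. Choose strictly increasing functions $g,g'$ of mean zero, and put
\[
(f,f')\coloneqq\sum_{k\ge0}r^{-k}T^k(g,g').
\]
The series converges. By monotonicity, $f$ and $f'$ are strictly increasing, and
\[
rf=Kf'+rg,\qquad rf'=K^*f+rg'.
\]

Let $d$ be the path metric on the comparability graph of $\cX$ in which $x<y$ has length $f(y)-f(x)$, and define $d'$ from $f'$ in the same way. A function $\phi$ on $\cX'$ is $1$-Lipschitz if and only if $f'+\phi$ and $f'-\phi$ are increasing. In that case
\[
rf\pm K\phi=K(f'\pm\phi)+rg
\]
are increasing, so $K\phi$ is $r$-Lipschitz. Hence $\Lip(K)\le r$, and likewise $\Lip(K^*)\le r$. We apply Theorem \ref{thm:main} and let $r\downarrow\rho(X,X')$.
\end{proof}

\begin{rem}
Consider a ferromagnetic Ising model on a finite graph, at any temperature and with any external fields. By the FKG inequality, Theorem \ref{thm:monotone} applies when $X$ and $X'$ are the spin configurations on two disjoint sets of vertices, and the constant does not depend on the sizes of these sets. The heat-bath Glauber dynamics is monotone and reversible with nonnegative spectrum, see \cite{LP17}. So $\rho(X_0,X_n)=(1-\gamma)^n$, where $\gamma$ is its spectral gap, and \eqref{eq:twosided} holds with $\kappa=\gamma$.
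\end{rem}

\end{document}
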